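\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reduction}{Rule}
\newcommand{\opt}{\operatorname{opt}}

\title{Unit Interval Vertex Deletion: Pairs are Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In the unit interval vertex deletion problem, a graph is to be turned into a unit interval graph by removing at most $k$ vertices. Ke et al.\ gave a kernel with $O(k^4)$ vertices that can be computed in $O(nm+n^2)$ time. We give a simpler proof of their theorem, which also lowers the number of vertices to $O(k^3)$. The kernel uses two reduction rules, each run once, and keeps vertices according to their adjacency to at most two vertices of a modulator. The Helly property shows that such pairs are enough.
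\end{abstract}

\section{Introduction}

\emph{Unit interval graphs} are the intersection graphs of intervals of length one on a line. An instance of \emph{unit interval vertex deletion} consists of a graph $G$, with $n$ vertices and $m$ edges, and a positive integer $k$. The question is whether $G$ has a \emph{solution} of size at most $k$, a solution being a vertex set $S$ such that $G-S$ is a unit interval graph. The problem is NP-complete~\cite{ly}.

A \emph{kernel} is an equivalent instance $(G',k')$, computed in polynomial time, in which $k'\le k$ and the size of $G'$ is bounded in terms of $k'$. The first polynomial kernel, by Fomin, Saurabh, and Villanger~\cite{fsv}, has $O(k^{53})$ vertices. Li et al.~\cite{li} obtained $O(k^7)$, and Ke et al.~\cite{ke} obtained $O(k^4)$ in $O(nm+n^2)$ time. To our knowledge the last bound has not been improved; see, e.g., the recent account in~\cite{jkm}. We prove the theorem of Ke et al.\ in the following stronger form.

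\begin{theorem}\label{thm:main}
  Unit interval vertex deletion admits a kernel with $O(k^3)$ vertices that can be computed in $O(nm+n^2)$ time.
\end{theorem}

The \emph{claw} is $K_{1,3}$, the \emph{net} is a triangle with a pendant vertex at each corner, and the \emph{tent} is the complement of the net. A \emph{hole} is an induced cycle of length at least four. Induced copies of these graphs are called \emph{obstructions}, and the solutions are exactly the sets meeting all obstructions.

All the kernels above start from a \emph{modulator} $M$, a solution of size polynomial in $k$. They shorten the stretches of $G-M$ that have no neighbor in $M$, and they keep a few vertices from each clique. We follow the same plan. The hard part in~\cite{ke} is to show that a discarded vertex can be put back. Five categories of vertices are kept there for this purpose. The proof constructs an interval for the discarded vertex, going through five cases, some with subcases, according to which vertices of a claw belong to $M$.

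Our first idea is that only pairs need to be recorded. In a unit interval graph, every neighborhood meets a clique in a prefix or a suffix. So if a clique can imitate a discarded vertex $v$ on each pair of modulator vertices, then by the Helly property one of its vertices imitates $v$ on all of them. This gives two stand-ins for $v$, one on each side.

Our second idea is to avoid constructing an interval for $v$. Placing $v$ next to a stand-in yields a transitive orientation of the complement. By classical theorems, only claws and $4$-cycles then remain to be excluded. We enlarge the modulator so that it contains two vertices of each of these. Apart from $v$, at most one of the four vertices is then outside the modulator, and one of the stand-ins can replace $v$.

Several ingredients are borrowed. The clique partition appears in~\cite{ke,li}, and keeping the first and last $k+1$ vertices for each pair in $M$ is the first of the five categories of~\cite{ke}. Replacing a long stretch by a clique of the size of a minimum separator is due to~\cite{fsv}; see also~\cite{li}. The enlarged modulator is a simple case of the \emph{redundant solutions} that Agrawal et al.~\cite{almsz} used for interval vertex deletion, and that were later used for proper Helly circular-arc graphs~\cite{ajs}. We prove what we need of each.

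Parameterized algorithms for the problem were given by van Bevern et al.~\cite{bevern}, van 't Hof and Villanger~\cite{hv}, and Cao~\cite{cao}. Like Ke et al., we obtain $M$ from Cao's linear-time subroutines. Apart from these, we rely only on classical results.

\paragraph{Organization.}
Section~\ref{sec:cliques} proves the two lemmas behind the ideas above. Section~\ref{sec:rules} builds the modulator and bounds the number of cliques. Section~\ref{sec:kernel} selects the vertices of the kernel, and Section~\ref{sec:time} accounts for the running time.

\section{The ordering and its cliques}\label{sec:cliques}

Graphs are finite and simple, and need not be connected. We write $N[v]$ for the closed neighborhood of $v$, and $\opt(G)$ for the minimum size of a solution of $G$. Two vertices $u,v$ \emph{agree on} a vertex set $Y$ if $N[u]\cap Y=N[v]\cap Y$; when $Y=\{y\}$, we say that they agree on $y$. A \emph{segment} of an ordering is a set of consecutive elements. Prefixes and suffixes may be empty.

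A vertex ordering is a \emph{proper interval ordering} if the two ends of each edge, together with all vertices between them, form a clique. In such an ordering every closed neighborhood is a segment. The earlier neighbors of a vertex form a clique, and so do its later neighbors. In particular, every induced path is monotone.

\begin{theorem}[\cite{wegner,lo,gh,roberts}]\label{thm:classical}
  Each of the following conditions is equivalent to $H$ being a unit interval graph.
  \begin{enumerate}
  \item[(i)] $H$ has no obstruction.
  \item[(ii)] $H$ has a proper interval ordering. (One can then be found in linear time.)
  \item[(iii)] $H$ has no induced claw or $C_4$, and it has an ordering in which, for each edge $uz$, every vertex between $u$ and $z$ is adjacent to $u$ or to $z$.
  \end{enumerate}
\end{theorem}

The ordering condition in (iii) says that directing all non-edges forward gives a transitive orientation of the complement. A graph with no induced $C_4$ and a transitively orientable complement is an interval graph (Gilmore and Hoffman~\cite{gh}), and a claw-free interval graph is a unit interval graph (Roberts~\cite{roberts}).

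A \emph{clique partition} of a proper interval ordering divides it into successive segments $K_1,\dots,K_t$, possibly empty, such that each $K_i$ is a clique and no edge joins $K_i$ to $K_j$ when $j\ge i+2$. To find one, repeatedly take the first unassigned vertex together with its later neighbors. The first vertices of $K_{i+1}$ and $K_{i+2}$ are then nonadjacent, so no edge from $K_i$ reaches beyond $K_{i+1}$.

\begin{proposition}\label{prop:prefix}
  Fix a proper interval ordering of a graph. For every clique $K$ and every vertex $w$, the sets $K\cap N[w]$ and $K\setminus N[w]$ are each a prefix or a suffix of $K$.
\end{proposition}
\begin{proof}
  The set $N[w]$ is a segment containing $w$. It thus meets $K$ in a prefix if $w$ precedes all of $K$, and in a suffix if $w$ follows all of $K$. Otherwise $w$ lies in the clique that extends from the first to the last vertex of $K$, and $K\subseteq N[w]$.
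\end{proof}

\begin{lemma}\label{lem:helly}
  Let $H-v$ be a unit interval graph, $K$ a clique of $H-v$, and $Z\subseteq V(H-v)$. If for every $Y\subseteq Z$ with $|Y|\le2$ some vertex of $K$ agrees with $v$ on $Y$, then some vertex of $K$ agrees with $v$ on $Z$.
\end{lemma}
\begin{proof}
  Order $K$ by a proper interval ordering of $H-v$. For each $z\in Z$, the vertices of $K$ that agree with $v$ on $z$ form a segment of $K$, by Proposition~\ref{prop:prefix}. These segments are nonempty and pairwise intersecting, so they have a common element.
\end{proof}

\begin{lemma}\label{lem:insert}
  Let $H$ have no induced claw or $C_4$, and let $H-v$ be a unit interval graph. If $H-v$ has an edge $ab$ such that
  \[
    N[a]\cap N[b]\subseteq N[v]\subseteq N[a]\cup N[b],
  \]
  then $H$ is a unit interval graph.
\end{lemma}
\begin{proof}
  Take a proper interval ordering of $H-v$, say with $a<b$, and insert $v$ immediately after $a$. We verify Theorem~\ref{thm:classical}(iii). Let $u<w<z$ with $uz$ an edge; we may assume that $v$ is one of these three vertices.

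  If $v=w$, then $u\le a<z$, so $z$ is a later neighbor of $a$, as is $b$. Hence $z\in N[a]\cap N[b]\subseteq N[v]$.
  If $v=z$, then $u<w\le a<b$, and $u$ is adjacent to $a$ or $b$, hence to $w$.
  If $v=u$, then either $a<w\le b$, so that $w\in N[a]\cap N[b]\subseteq N[v]$, or $a<b<w<z$, and $z$ is adjacent to $a$ or $b$, hence to $w$.
\end{proof}

\section{The reduction rules}\label{sec:rules}

An obstruction is \emph{small} if it is a claw, net, tent, or $C_4$. It then has at most six vertices and diameter at most three. The next statement combines Theorems~1.3 and~2.5 and Lemma~2.8 of~\cite{cao} (numbered as on arXiv), applied to each component.

\begin{theorem}[Cao~\cite{cao}]\label{thm:cao}
  In $O(n+m)$ time one can either find a small obstruction in a graph, or determine that there is none and find a minimum solution.
\end{theorem}

Starting with $M=\emptyset$, we repeatedly add to $M$ the vertices of a small obstruction of $G-M$. When none is left, we add a minimum solution of $G-M$. The result is a solution of size at most $6\opt(G)$, so we return a trivial no-instance as soon as $|M|$ exceeds $6k$. From now on $|M|\le 6k$.

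Next we treat each $x\in M$ separately. Starting with $P_x=\emptyset$, we look for a small obstruction in $G-(M\setminus\{x\})-P_x$. Any such obstruction contains $x$; we add its other vertices to $P_x$ and repeat. We stop when none is left or when $k+1$ have been found. In the latter case we call $x$ \emph{forced}. The $k+1$ obstructions pairwise share only $x$, so a forced vertex belongs to every solution of size at most $k$.

\begin{reduction}\label{rule:forced}
  Delete the set $D$ of forced vertices from $G$ and from $M$.
\end{reduction}

With $G$ now denoting the remaining graph, the input is a yes-instance if and only if
\begin{equation}\label{eq:answer}
  \opt(G)+|D|\le k .
\end{equation}
We leave $k$ unchanged. All further reductions will preserve $\min\{\opt(G),k+1\}$, and hence the truth of~\eqref{eq:answer}.

Let $P=\bigcup_{x\in M}P_x$ and $X=M\cup P$. We have $|P_x|\le5k$ for every remaining $x\in M$, so $|X|=O(k^2)$. Fix a proper interval ordering $\sigma$ of $G-M$ with a clique partition $K_1,\dots,K_t$, and put $K'_i=K_i\setminus P$.

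\begin{proposition}\label{prop:two}
  A small obstruction whose only vertex in $M$ is $x$ meets $P_x$. Hence every small obstruction has at least two vertices in $X$, and each $x\in M$ has neighbors in at most four of the sets $K'_i$.
\end{proposition}
\begin{proof}
  The first assertion holds because $x$ is not forced. The second follows because every obstruction meets $M$. If $x$ had neighbors in five of the sets $K'_i$, then neighbors from the first, third, and fifth would form with $x$ a claw having only one vertex in $X$.
\end{proof}

Thus at most $4|M|+|P|$ of the cliques $K_i$ have a neighbor in $M$. To bound the number of other cliques, consider a run $K_{i-2},\dots,K_{j+2}$ of cliques with no neighbor in $M$, where $j\ge i+2$. Put
\[
  A=K_i,\qquad W=K_{i+1}\cup\dots\cup K_{j-1},\qquad B=K_j,\qquad U=A\cup W\cup B.
\]
The distance from $U$ to $M$ is at least four, so no small obstruction meets $U$. Call a path from $A$ to $B$ \emph{inner} if it lies in $U$, and \emph{outer} if it avoids $W$. Let $\lambda$ be the minimum size of a subset of $U$ that meets all inner paths; note that $\lambda\le |A|,|W|,|B|$.

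\begin{reduction}\label{rule:run}
  For each maximal run $K_{i-2},\dots,K_{j+2}$ of at least eight cliques with no neighbor in $M$, replace $W$ by a clique $C$ of $\min\{\lambda,k+1\}$ new vertices, each adjacent to all of $A\cup B$.
\end{reduction}

\begin{lemma}\label{lem:run}
  Rule~\ref{rule:run} preserves $\min\{\opt(G),k+1\}$. With $C$ in the place of $W$, the ordering $\sigma$, the clique partition, and Proposition~\ref{prop:two} remain valid.
\end{lemma}
\begin{proof}
  Consider one replacement. Every new edge lies in $A\cup C$ or $C\cup B$, and these segments are cliques. Hence the ordering and the partition remain valid. Small obstructions avoid $W$ in the old graph and $C$ in the new one, so they are the same in both. In particular, $P$ and Proposition~\ref{prop:two} are unaffected.

  Let $\mu$ be the minimum size of a solution of $G-W$ that meets all outer paths. We show that
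  \begin{equation}\label{eq:opt}
    \opt(G)=\min\{\opt(G-U)+\lambda,\ \mu\}.
  \end{equation}
  This suffices: the same formula holds for the new graph, where $\opt(G-U)$ and $\mu$ are unchanged and $\lambda$ becomes $\min\{|A|,|C|,|B|\}=\min\{\lambda,k+1\}$.

  Let $S$ be a solution of $G$. Suppose that $G-S$ has both an inner and an outer path, and take a shortest one of each kind. Their interiors are nonempty and lie in $W$ and outside $U$ respectively, so no edge joins them. In an interval model of $G-S$, each of the two interiors, $A\setminus S$, and $B\setminus S$ is connected and thus covers an interval. These four intervals represent $C_4$, which is impossible. So $S$ meets all inner paths, and $|S|\ge\opt(G-U)+\lambda$, or it meets all outer paths, and $|S|\ge\mu$.

  For the reverse inequality it is enough to show that every obstruction $F$ meeting $U$ contains both an inner and an outer path. Such an $F$ is a hole through $M$. Let $R$ be a component of $F-M$ that meets $U$. It is an induced path, hence monotone in $\sigma$, and both of its ends have neighbors in $M$. It therefore starts before $U$, passes through $A$, $W$, and $B$ in turn, and ends after $U$. This gives an inner path. Since $A$ is a clique, there is only one such component $R$. Thus the vertices of $F$ in $W$ are consecutive on $F$, and $F-W$ contains an outer path.
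\end{proof}

After Rule~\ref{rule:run}, a run of cliques with no neighbor in $M$ has length at most seven. Hence
\[
  t\le 8(4|M|+|P|)+7=O(k^2).
\]

\section{The kernel}\label{sec:kernel}

Let $G$ be the graph left by the two rules. For each $p\in P$, the set $N[p]\setminus M$ is a segment of $\sigma$; we put one \emph{fence} just before it and one just after it. The fences cut $K'_1,\dots,K'_t$ into at most $t+2|P|$ \emph{blocks}. Vertices of the same block agree on $P$.

A \emph{type} is an equivalence class of the relation ``agree on $Y$,'' taken either
\begin{enumerate}
\item[(a)] within a set $K'_i$, for some $Y\subseteq M$ with $|Y|\le2$; or
\item[(b)] within a block, for some $Y\subseteq M$ with $|Y|\le1$.
\end{enumerate}
From each type we pick the first $k+1$ and the last $k+1$ vertices in $\sigma$, or all vertices if there are fewer. Let $G'$ be the subgraph induced by $X$ and the picked vertices. The selection has the following property.
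\begin{itemize}
\item[$(*)$] If $v\in K'_i$ is not picked, then for every $Y\subseteq X$ with $|Y|\le2$, the set $K'_i$ contains $k+1$ picked vertices before $v$ and $k+1$ picked vertices after $v$ that agree with $v$ on $Y$.
\end{itemize}
Indeed, if $Y\subseteq M$, use the type of kind (a) for $Y$ that contains $v$. Otherwise, use the type of kind (b) for $Y\cap M$ that contains $v$.

\begin{lemma}\label{lem:size}
  The graph $G'$ has $O(k^3)$ vertices.
\end{lemma}
\begin{proof}
  It suffices to show that there are $O(k^2)$ distinct types. Let $d_i$ be the number of vertices of $M$ with a neighbor in $K'_i$. Only these vertices affect the types in $K'_i$, and $\sum_i d_i\le4|M|$ by Proposition~\ref{prop:two}. So the number of types of kind (a) is at most
  \[
    \sum_i4(1+d_i^2)\le 4t+4(4|M|)^2=O(k^2).
  \]

  Say that $x\in M$ \emph{splits} a block if it has both a neighbor and a non-neighbor there. A type of kind (b) is either a whole block or one of the two parts into which some $x$ splits a block. It remains to show that each $x$ splits $O(k)$ blocks.

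  Suppose that $x$ splits two blocks of the same $K'_i$, and let $p\in P$ have a fence between them. By Proposition~\ref{prop:prefix} applied to $K_i$, the vertex $p$ is adjacent to all of one block, $Q_1$, and to none of the other, $Q_2$. If $xp$ is an edge, take $u\in Q_1\setminus N[x]$ and $w\in Q_2\cap N[x]$; then $\{x,p,u,w\}$ induces a $C_4$. If not, take $u\in Q_1\cap N[x]$ and $w\in Q_2\setminus N[x]$; then $\{x,p,u,w\}$ induces a claw centered at $u$. Either way $p\in P_x$, by Proposition~\ref{prop:two}. Since $x$ has neighbors in at most four sets $K'_i$, and $P_x$ contributes at most $10k$ fences, $x$ splits at most $10k+4$ blocks.
\end{proof}

\begin{lemma}\label{lem:correct}
  Every solution $S$ of $G'$ with $|S|\le k$ is a solution of $G$.
\end{lemma}
\begin{proof}
  We add the vertices of $V(G)\setminus V(G')$ to $G'-S$ one at a time. Let $v\in K'_i$ be the vertex just added, and $H$ the resulting induced subgraph of $G-S$. Assuming that $H-v$ is a unit interval graph, we show that $H$ is one too.

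  Put $Z=X\setminus S$. By $(*)$ and $|S|\le k$, Lemma~\ref{lem:helly} applies to the clique formed by the vertices of $K'_i\cap V(H)$ before $v$ in $\sigma$, and also to the clique formed by those after $v$. We obtain $a,b\in K'_i\cap V(H)$, with $a<_\sigma v<_\sigma b$, that both agree with $v$ on $Z$. Every vertex $w$ of $H-Z$ belongs to $G-M$. By Proposition~\ref{prop:prefix}, applied to $\sigma$ and the clique $\{a,v,b\}$, at least one of $a,b$ agrees with $v$ on $w$. Therefore, in $H$,
  \[
    N[a]\cap N[b]\subseteq N[v]\subseteq N[a]\cup N[b].
  \]

  By Lemma~\ref{lem:insert}, we only have to rule out an induced claw or $C_4$ in $H$. Suppose that $F$ is one; it must contain $v$. By Proposition~\ref{prop:two}, at most one vertex of $F-v$ is outside $Z$. Hence one of $a,b$, say $a$, agrees with $v$ on all of $V(F)$. No two vertices of a claw or $C_4$ have the same closed neighborhood, so $a\notin V(F)$. Replacing $v$ by $a$ gives an induced copy of $F$ in $H-v$, a contradiction.
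\end{proof}

\section{Implementation and concluding remarks}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $n\le k^3$, we return the input. Otherwise we construct $G'$ and return its disjoint union with $|D|$ claws, keeping the parameter $k$. This graph has $O(k^3)$ vertices by Lemma~\ref{lem:size} and $|D|\le 6k$, and its minimum solutions have size $\opt(G')+|D|$. Since $G'$ is an induced subgraph of the reduced graph, Lemmas~\ref{lem:run} and~\ref{lem:correct} show that $\min\{\opt,k+1\}$ has the same value for $G'$ as for the graph left by Rule~\ref{rule:forced}. By~\eqref{eq:answer}, the output is equivalent to the input.

  Finding $M$ takes $O(k)$ calls to Theorem~\ref{thm:cao}, and finding all the sets $P_x$ takes $O(k^2)$ calls. The ordering and the clique partition take linear time. In Rule~\ref{rule:run}, the number $\min\{\lambda,k+1\}$ is found by at most $k+1$ searches for an augmenting path in $G[U]$. The sets $U$ of different runs are disjoint, so the rule takes $O(k(n+m))$ time in total. It adds $O(kn)$ edges and does not increase the number of vertices.

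  The fences, and a table of the adjacencies to $M$, are read off the adjacency lists in $O(m+kn)$ time. For each of the $O(k^2)$ sets $Y\subseteq M$ with $|Y|\le2$, a forward and a backward sweep of $\sigma$ with a constant number of counters pick the required vertices in $O(n)$ time. The total is $O(k^2(n+m))$, which is $O(nm+n^2)$ because $k^2<n$.
\end{proof}

The algorithm never recomputes the modulator, and for fixed $k$ it runs in linear time. Its bound on the kernel size is the product of $O(k^2)$ types and $O(k)$ vertices per type. We do not know whether the problem has a kernel with $O(k^2)$ vertices.

{\small
\begin{thebibliography}{99}

\bibitem{ajs}
A.~Agrawal, S.~Jana, and A.~Sahu.
A polynomial kernel for proper Helly circular-arc vertex deletion.
arXiv:2401.03415, 2024.

\bibitem{almsz}
A.~Agrawal, D.~Lokshtanov, P.~Misra, S.~Saurabh, and M.~Zehavi.
Polynomial kernel for interval vertex deletion.
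\emph{ACM Trans.\ Algorithms} 19(2), article 11, 2023.

\bibitem{bevern}
R.~van Bevern, C.~Komusiewicz, H.~Moser, and R.~Niedermeier.
Measuring indifference: Unit interval vertex deletion.
In \emph{WG 2010}, LNCS 6410, pages 232--243.

\bibitem{cao}
Y.~Cao.
Unit interval editing is fixed-parameter tractable.
\emph{Inform.\ and Comput.} 253:109--126, 2017. arXiv:1504.04470.

\bibitem{fsv}
F.~V. Fomin, S.~Saurabh, and Y.~Villanger.
A polynomial kernel for proper interval vertex deletion.
\emph{SIAM J.\ Discrete Math.} 27:1964--1976, 2013.

\bibitem{gh}
P.~C. Gilmore and A.~J. Hoffman.
A characterization of comparability graphs and of interval graphs.
\emph{Canad.\ J.\ Math.} 16:539--548, 1964.

\bibitem{hv}
P.~van 't Hof and Y.~Villanger.
Proper interval vertex deletion.
\emph{Algorithmica} 65:845--867, 2013.

\bibitem{jkm}
A.~Jacob, A.~Kumar, and D.~Majumdar.
A polynomial kernel for vertex deletion to the scattered class of proper interval graph and trees.
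arXiv:2605.02399, 2026.

\bibitem{ke}
Y.~Ke, Y.~Cao, X.~Ouyang, and J.~Wang.
Unit interval vertex deletion: Fewer vertices are relevant.
arXiv:1607.01162, 2016.
Journal version, with W.~Li: \emph{J.\ Comput.\ System Sci.} 95:109--121, 2018.

\bibitem{ly}
J.~M. Lewis and M.~Yannakakis.
The node-deletion problem for hereditary properties is NP-complete.
\emph{J.\ Comput.\ System Sci.} 20:219--230, 1980.

\bibitem{li}
W.~Li, Y.~Yang, J.~Chen, and J.~Wang.
Further kernelization of proper interval vertex deletion: New observations and refined analysis.
arXiv:1606.01925, 2016.

\bibitem{lo}
P.~J. Looges and S.~Olariu.
Optimal greedy algorithms for indifference graphs.
\emph{Comput.\ Math.\ Appl.} 25(7):15--25, 1993.

\bibitem{roberts}
F.~S. Roberts.
Indifference graphs.
In \emph{Proof Techniques in Graph Theory}, pages 139--146. Academic Press, 1969.

\bibitem{wegner}
G.~Wegner.
\emph{Eigenschaften der Nerven homologisch-einfacher Familien im $\mathbb{R}^n$}.
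PhD thesis, Universit\"at G\"ottingen, 1967.

\end{thebibliography}
}
\end{document}
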